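\documentclass[preprint,12pt,numbers]{elsarticle}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\YM}{{\rm YM}}

\begin{document}
\begin{frontmatter}

\title{Mesons, baryons and the zeros of the Polyakov loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within one-loop Polyakov loop potentials, the net quark number gained by a thermal bath in the presence of a static probe approaches a multiple of the number of colors $N$ at low temperature. We trace this to an exact quantization law. For any quark masses, as long as the Polyakov loop is analytic in the chemical potential $\mu$, the gain averaged over ${\rm Im}\,\mu$ is $N$ times a winding number. We also bound its distance to the gain at real $\mu$. For Wilson quarks of large mass $M$, we prove that the loop in any representation of $N$-ality $k\neq0$ has a single zero per period. This zero sharply separates meson-like from baryon-like screening, at $\mu=(1-2k/N)M+{\cal O}(1)$. The proof involves no truncation and is uniform in volume and temperature. It uses one assumption on the pure gauge theory, which we establish at strong coupling.
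\end{abstract}

\begin{keyword}
Quantum chromodynamics \sep Confinement \sep Net quark number \sep Complex chemical potential
\end{keyword}
\end{frontmatter}

Confinement excludes isolated color charges from the spectrum of Quantum Chromodynamics (QCD). Yet a static quark can be placed in a cold medium at a finite cost in free energy, measured by the Polyakov loop \cite{McLerran}. The medium must then supply something to screen it, and one may ask: \textit{How many quarks does it supply, and in what sense is that number an integer?}

Mari Surkau and Reinosa addressed this question through the net quark number gained by the system, probe included \cite{MR1}. For quarks of large mass $M$ and as the temperature $T$ goes to $0$, they found a gain of $0$ for $-M<\mu<M/3$ and of $3$ for $M/3<\mu<M$, as expected if the probe ends up in a meson or in a baryon. They later extended the analysis to other representations of SU($N$) \cite{MR2}, and to light quarks in a Nambu--Jona-Lasinio model \cite{MR3}. All these results come from extremizing a potential whose quark part is truncated at one loop and whose glue part is modeled or assumed to dominate. The integers appear only asymptotically, and the line between the two regimes is defined by an inflection point. Whether higher orders preserve the picture was left open in Ref.~\cite{MR1}.

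In this Letter, we dispense with the potential and work with the Polyakov loop as a function of complex $\mu$. We first show that analyticity in a strip, with a bound on the size of the loop, forces the gain to form plateaux at multiples of $N$, whatever the quark masses. We then show that an average of the gain is quantized exactly, at non-zero temperature. Finally, for heavy quarks on the lattice, we derive the required analyticity and determine the plateaux for every representation, including all quark loops and all gluonic corrections. This last result is unconditional at strong coupling. At other couplings it rests on a stability property of the pure gauge theory.

Several ingredients have a history. The periodicity in ${\rm Im}\,\mu$ is due to Roberge and Weiss \cite{RW}, and the periodic version of the Polyakov loop and its phase were studied in Refs.~\cite{Sakai,Kouno}. The quark number sectors that contribute to the loop were identified in Ref.~\cite{KdF}, and its description by heavy-light hadrons goes back to Ref.~\cite{Megias}. The closest topological construction is the quark number holonomy of Kashiwa and Ohnishi \cite{KO}. It integrates a susceptibility of the bath over ${\rm Im}\,\mu$ and detects the Roberge--Weiss transition, but it involves no probe and does not distinguish mesons from baryons. On the mathematical side, we use the Newton polygon of a Laurent series \cite{Ostrowski}, and our quantization law parallels that of Avila's acceleration \cite{Avila}.

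\section{The Polyakov loop at complex chemical potential}\label{sec:setup}

Consider a probe in an irreducible representation $R$ of SU($N$), $N\geq2$, with $N$-ality $k\in\{0,\dots,N-1\}$. Let $P$ be the temporal Wilson line at the position of the probe, $\ell\equiv\ell_R=\langle\tr R(P)\rangle/\dim R$ the Polyakov loop, and $\beta\equiv1/T$. Following Refs.~\cite{MR1,MR2}, the net quark number gain is
\begin{equation}
G(\mu)=k+T\,\frac{\partial\ln\ell}{\partial\mu}\,.
\end{equation}
For a quark probe, this is the quantity $\Delta Q_q+1$ of Ref.~\cite{MR1}. An antiquark probe has $k=N-1$, and then $\Delta Q_{\bar q}-1=G-N$.

The chemical potential can be moved into the temporal boundary condition of the quarks. There, a shift by $2\pi iT/N$ is undone by a center transformation, which multiplies $R(P)$ by a phase. Hence \cite{RW}
\begin{equation}
\ell(\mu+2\pi iT/N)=e^{-2\pi ik/N}\,\ell(\mu)\,,
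\end{equation}
and $f\equiv e^{k\beta\mu}\ell$ depends on $\mu$ only through the baryon fugacity $w\equiv e^{N\beta\mu}$.

In Secs.~\ref{sec:low} and \ref{sec:winding}, we make a single assumption: \textit{in the thermodynamic limit, $\ell$ is analytic and bounded in a strip $|\re\mu|<\mu_0$, and $\ell(0)\neq0$.} This expresses the absence of a phase transition in the strip. One expects it to hold below the temperature of the Roberge--Weiss endpoint, with $\mu_0$ below the onset of baryonic matter. We do not prove it for light quarks. For heavy quarks, it is derived in Sec.~\ref{sec:heavy}.

Under this assumption, $f$ is analytic on an annulus, so that
\begin{equation}
f=\sum_{B\in\mathbb Z}c_B\,w^B,\qquad G=N\,\frac{w f'(w)}{f(w)}\,.\label{eq:laurent}
\end{equation}
The index $B$ plays the role of the baryon number of the screened probe. Since $\ell$ is a ratio of partition functions, the $c_B$ need not be positive. They are real, however, because $\ell$ is real for real $\mu$.

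\section{Low temperatures}\label{sec:low}

Let $f_{\max}$ be the supremum of $|f|$ over the strip, and define the energy scale
\begin{equation}
\Delta\equiv T\ln\left[\frac{f_{\max}}{|\ell(0)|}\,\coth\frac{N\beta\mu_0}{4}\right].
\end{equation}
It is insensitive to the multiplicative renormalization of $\ell$, so what follows applies equally on the lattice and in the continuum. For real $|\mu|<\mu_0$, the size of the largest term in Eq.~\eqref{eq:laurent} is measured by
\begin{equation}
u(\mu)\equiv\max_B\,\big(T\ln|c_B|+NB\mu\big)\,.
\end{equation}
Cauchy's inequality gives
\begin{equation}
|c_B|\leq f_{\max}\,e^{-N|B|\beta\mu_0}.\label{eq:cauchy0}
\end{equation}
Thus only finitely many $B$ compete on any compact subinterval, and $u$ is convex and piecewise linear. We call its corners thresholds. Between two thresholds, a single $B$ realizes the maximum, and this $B$ increases across each threshold. Our first result is the following.

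\textit{For any $\delta>0$, there are at most $8\Delta/(N\delta)$ thresholds with $|\mu|\leq\mu_0-\delta$. If a real $\mu$ lies at a distance at least $d\geq(T/N)\ln6$ from all thresholds and from $\pm\mu_0$, then}
\begin{equation}
|G(\mu)-NB|\leq5N\,e^{-N\beta d}.\label{eq:plateau}
\end{equation}

To count the thresholds, set $u_{\max}\equiv T\ln f_{\max}$, so that $u\leq u_{\max}$. We bound $|c_B|$ by the geometric mean of $e^{\beta u(0)}$ and of the right-hand side of Eq.~\eqref{eq:cauchy0}. Summing over $B$, we find
\begin{equation}
|\ell(0)|\leq\sum_B|c_B|\leq\big(f_{\max}\,e^{\beta u(0)}\big)^{1/2}\coth\frac{N\beta\mu_0}{4}\,,
\end{equation}
that is $u(0)\geq u_{\max}-2\Delta$. By convexity, $u(\mu)\geq2u(0)-u(-\mu)\geq u_{\max}-4\Delta$. Comparing with Eq.~\eqref{eq:cauchy0}, any $B$ that realizes the maximum at $\mu$ obeys
\begin{equation}
N|B|\,(\mu_0-|\mu|)\leq4\Delta\,.
\end{equation}
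Each threshold raises $B$ by at least one unit, which gives the announced count.

As for Eq.~\eqref{eq:plateau}, the same $B$ dominates throughout $(\mu-d,\mu+d)$. At the center of this interval, we then have $|c_{B'}w^{B'}|\leq q^{|B'-B|}|c_Bw^B|$ for all $B'$, with $q\equiv e^{-N\beta d}\leq1/6$. Writing $f=c_Bw^B(1+r)$, it follows that
\begin{equation}
|r|\leq\frac{2q}{1-q}\,,\qquad|wr'|\leq\frac{2q}{(1-q)^2}\,.\label{eq:r}
\end{equation}
Hence $|G-NB|=N|wr'/(1+r)|\leq2Nq/[(1-q)(1-3q)]\leq5Nq$.

Suppose now that, as $T\to0$, the strip keeps a fixed width and $\Delta$ remains bounded. The latter condition means that $f_{\max}/|\ell(0)|$ grows at most exponentially with $\beta$. Then, on any compact subinterval of $(-\mu_0,\mu_0)$, the gain becomes an increasing staircase with a bounded number of steps, each of width ${\cal O}(T)$, and with plateaux at multiples of $N$. Neither a loop expansion nor a large quark mass is involved.

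\section{Non-zero temperatures}\label{sec:winding}

\subsection{Exact quantization}

At a fixed temperature, $G$ is analytic away from the zeros of $\ell$, so it cannot have exactly flat plateaux at distinct heights. Consider instead, for real $\mu$, its average over one period in the imaginary direction,
\begin{equation}
\nu(\mu)\equiv\frac{N}{2\pi}\int_{-\pi/N}^{\pi/N}d\theta\;G(\mu+i\theta T)\,.
\end{equation}
By Eq.~\eqref{eq:laurent},
\begin{equation}
\nu(\mu)=\frac{N}{2\pi i}\oint_{|w|=e^{N\beta\mu}}\frac{f'(w)}{f(w)}\,dw\,,\label{eq:winding}
\end{equation}
which is $N$ times the winding number of $f$. The argument principle gives our second result.

\textit{At any temperature for which the assumption of Sec.~\ref{sec:setup} holds, $\nu(\mu)$ is exactly a multiple of $N$ for all $|\mu|<\mu_0$, except at the real parts of the zeros of $\ell$. There, it increases by $N$ for each zero in one period, counted with multiplicity.}

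The bounds \eqref{eq:r} hold on the whole circle in Eq.~\eqref{eq:winding}, and they give $|r|<1$. On the plateaux of Sec.~\ref{sec:low}, we therefore have $\nu=NB$. Thus $\nu$ is the integer that the gain at real $\mu$ approximates in Eq.~\eqref{eq:plateau}. It remains defined at temperatures where the plateaux of $G$ have been washed out. Regions with different $\nu$ are separated by sharp lines, on which the Polyakov loop has a complex zero while the pressure need not be singular.

\subsection{Above the Roberge--Weiss endpoint}

Let us see how the quantization is lost. Take $\mu=0$ and suppose only that $\ell(i\theta T)$ is smooth for $|\theta|<\pi/N$ and does not vanish, including in the limits $\theta\to\pm\pi/N$. Since $\ell(-i\theta T)=\ell(i\theta T)^*$, the integral defining $\nu$ gives
\begin{equation}
\nu(0)=k+\frac N\pi\lim_{\theta\uparrow\pi/N}\arg\ell(i\theta T)\,,\label{eq:RW}
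\end{equation}
where the phase is followed continuously from $\theta=0$. This is a multiple of $N$ if and only if $f$ is real in the limit, that is, continuous across $\theta=\pi/N$. So $\nu(0)$ modulo $N$ reproduces the known order parameter of the Roberge--Weiss transition \cite{Kouno}. In the weak-coupling limit at high temperature, $\ell\to1$ for $|\theta|<\pi/N$ \cite{RW}. Then $\nu(0)\to k$, the quark number of the bare probe, in agreement with Ref.~\cite{MR1}.

\section{Heavy quarks}\label{sec:heavy}

It remains to find which integers occur, and where. We work in lattice units on a periodic $L^3\times\beta$ lattice, with $L,\beta\geq3$. The gauge weight is $\exp[(2/g^2)\sum_p\re\tr U_p]$, with $0<g<\infty$. There are $N_f$ flavors of Wilson quarks, antiperiodic in time, with Dirac operator
\begin{equation}
D=1-\kappa H\,,\qquad H_{xy}=(1+\gamma_{x-y})\,e^{\mu(x-y)_0}\,U_{xy}\,.
\end{equation}
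Here $x$ and $y$ are nearest neighbors, $\gamma_{y-x}=-\gamma_{x-y}$, and $U_{xy}=U_{yx}^\dagger$ transports from $y$ to $x$. The quark mass is $M\equiv-\ln2\kappa$. This is the setting of the effective theories of Ref.~\cite{Fromm}, but we shall not truncate any expansion.

Some input on the glue sector is needed, since the result fails in the deconfined phase. Let $V=\sum_XV_X$, where $X$ runs over connected sets of links and $V_X$ is a continuous, complex, gauge-invariant function of the links in $X$. For $b\geq0$, define
\begin{equation}
\|V\|\equiv\max_{\text{links }l}\ \sum_{X\ni l}e^{b|X|}\sup|V_X|\,.
\end{equation}
We call the pure gauge theory \textit{stable} on a family of lattices if there are $b\geq0$ and $0<\varepsilon\leq1$ such that, on each of them,
\begin{equation}
\langle e^V\rangle_{\YM}\neq0\qquad\text{whenever }\|V\|\leq\varepsilon\,.\label{eq:stable}
\end{equation}
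This is a condition of the type introduced by Dobrushin and Shlosman \cite{DS,DM}. It says that no weak perturbation can drive a phase transition. In \ref{app:strong}, we verify it at strong coupling for all $L$ and $\beta$ at once. At weak coupling, it is expected to hold for large $L$ in the confined phase, away from transitions, but it is an assumption. Our third result reads as follows.

\textit{Suppose that the pure gauge theory is stable. There are constants $a$ and $M_0$, depending only on $N$, $N_f$, $R$, $g$, $b$ and $\varepsilon$, such that the following holds for all $M\geq M_0$ and on every lattice of the family. The loop $\ell$ is analytic for $|\re\mu|\leq M-a$. If $k\neq0$, it has exactly one zero per period in this strip, at $\mu_*+i\pi T/N$, where $\mu_*$ is real and}
\begin{equation}
\left|\mu_*-\left(1-\frac{2k}{N}\right)M\right|\leq a\,.\label{eq:mustar}
\end{equation}
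\textit{For real $|\mu|\leq M-a$, one has $\nu=0$ if $\mu<\mu_*$, $\nu=N$ if $\mu>\mu_*$, and}
\begin{equation}
\left|G(\mu)-\frac{N}{1+e^{-N\beta(\mu-\mu_*)}}\right|\leq e^{-N\beta(M-a-|\mu|)}.\label{eq:main}
\end{equation}
\textit{If $k=0$, there is no zero, $\nu=0$ and $|G|\leq e^{-N\beta(M-a-|\mu|)}$. The same holds for any thermodynamic limit of $\ell$ at fixed $\beta$.}

Note that $M_0$ does not depend on the temperature, so that $T$ can be sent to $0$ at fixed quark mass if the family allows it. In the proof, $C$ denotes constants with the same dependences as $a$, whose values may change from line to line, and $M$ is taken large compared to them.

\subsection{Complex $\mu$: upper bounds}

Write $\langle O\rangle_V\equiv\langle Oe^V\rangle_{\YM}/\langle e^V\rangle_{\YM}$. Let $O$ be a gauge-invariant function on a connected set $X$, with $|O|\leq1$, and let $\|V\|\leq\varepsilon/2$. For complex $|s|\leq(\varepsilon/4)e^{-b|X|}$, the perturbation $V+\ln(1+sO)$ has norm at most $\varepsilon$. By Eq.~\eqref{eq:stable}, $1+s\langle O\rangle_V$ does not vanish on this disk, and therefore
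\begin{equation}
|\langle O\rangle_V|\leq\frac4\varepsilon\,e^{b|X|}.\label{eq:O1}
\end{equation}
The same bound holds for $\langle O\rangle_{\lambda V}$, which is analytic for $|\lambda|\leq\varepsilon/(2\|V\|)$. Schwarz's lemma then gives
\begin{equation}
|\langle O\rangle_V-\langle O\rangle_{\YM}|\leq\frac{16}{\varepsilon^2}\,e^{b|X|}\,\|V\|\,.\label{eq:O2}
\end{equation}

We apply this to $V=N_f\ln\det D=-N_f\sum_{j\geq1}\kappa^j\Tr H^j/j$, which is a sum over closed walks. Each step carries a matrix of norm at most
\begin{equation}
\eta\equiv e^{-(M-|\re\mu|)}.
\end{equation}
The trace over spin and color contributes at most a factor $4N$, and at most $2j\,8^{j-1}$ rooted closed walks of length $j$ use a given link. Thus
\begin{equation}
\|V\|\leq NN_f\sum_{j\geq1}(8e^b\eta)^j.
\end{equation}
There is then a constant $a_0$ such that $8e^b\eta\leq1/2$ and $\|V\|\leq C\eta\leq\varepsilon/2$ for $|\re\mu|\leq M-a_0$. In this strip, the partition function does not vanish, $\ell$ is analytic, and Eq.~\eqref{eq:O1} gives $|\ell|\leq(4/\varepsilon)e^{b\beta}$. Applying Cauchy's inequality to $\ell=\sum_Bc_Be^{(NB-k)\beta\mu}$ on the edges of the strip, we obtain
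\begin{equation}
|c_B|\leq e^{C\beta}\,e^{-|NB-k|\beta(M-a_0)}.\label{eq:upper}
\end{equation}
Physically, the sector $B$ requires at least $|NB-k|$ quarks or antiquarks.

\subsection{Real $\mu$: lower bounds}

We now show that $c_0$ and $c_1$ are positive and saturate Eq.~\eqref{eq:upper} up to factors $e^{C\beta}$. To isolate them, we use the two points
\begin{equation}
\mu_-=-\frac kN\,M\,,\qquad\mu_+=\left(1-\frac kN\right)M\,,
\end{equation}
the second one only if $k\neq0$. At $\mu_-$ we screen the probe with $n=k$ antiquarks, and at $\mu_+$ with $n=N-k$ quarks. In both cases, one time step of such a particle has weight $\eta\leq e^{-M/N}$, and
\begin{equation}
\eta^n=y\equiv e^{-k(N-k)M/N}.
\end{equation}
The exponent $|NB-k|M-(NB-k)\mu$ equals $-\ln y$ for $B=0$ at $\mu_-$ and for $B=1$ at $\mu_+$. It increases by at least $M$ for each unit by which $B$ moves away from these values. By Eq.~\eqref{eq:upper},
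\begin{align}
|\ell(\mu_\pm)|&\leq(e^Cy)^\beta,\label{eq:up2}\\
|\ell(\mu_-)-c_0e^{-k\beta\mu_-}|&\leq(e^{C-M}y)^\beta,\label{eq:dom0}\\
|\ell(\mu_+)-c_1e^{(N-k)\beta\mu_+}|&\leq(e^{C-M}y)^\beta.\label{eq:dom1}
\end{align}
What we need is a lower bound on $\ell(\mu_\pm)$ that matches Eq.~\eqref{eq:up2}.

Let $\Lambda$ be the $k$-fold antisymmetric representation. The $n$ screening particles, placed on one site with equal spin and flavor, transform in the conjugate of $\Lambda$. The remaining color of the probe has zero $N$-ality and is screened by gluons. To this end, we choose a non-zero matrix $Y(W)$ from the space of $\Lambda$ to that of $R$, polynomial in $W\in{\rm SU}(N)$, such that
\begin{equation}
Y(\Omega W\Omega^{-1})=R(\Omega)\,Y(W)\,\Lambda(\Omega)^{-1}\quad\text{for all }\Omega\in{\rm SU}(N)\,.\label{eq:Y}
\end{equation}
Such a $Y$ exists, see \ref{app:glue}. For $R=\Lambda$, which includes the quark probe, one can take $Y=1$.

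Let $W_t$ be a spatial plaquette based at the probe at time $t$, and $U_{10}$ the temporal link of the probe from time $0$ to time $1$. Let ${\cal S}$ be the color matrix that propagates one screening particle between the ends of this link, at fixed spin and flavor. The correlator of the screened probe over one time step is
\begin{equation}
\Pi\equiv\Big\langle\tr\big[(\wedge^n{\cal S})^{\rm t}\,Y(W_1)^\dagger R(U_{10})\,Y(W_0)\big]\Big\rangle_V\,,\label{eq:Pi}
\end{equation}
where $\wedge^n{\cal S}$ is the matrix of $n\times n$ minors. In \ref{app:transfer}, we use the positivity of the transfer matrix to show that $\Pi\geq0$, that $\ell_\Lambda$ and $\ell_R$ are positive, and that
\begin{equation}
(y\,\Pi)^\beta\leq e^{C\beta}\,\ell_\Lambda\,\ell_R\,.\label{eq:holder}
\end{equation}
This is a thermal version of the variational bound on a ground-state energy. Its virtue is that $\Pi$ is local, so that it can be estimated independently of $\beta$.

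Indeed, ${\cal S}$ is a sum over walks. The shortest one contributes $\eta U_{10}^*$ for an antiquark and $\eta U_{10}$ for a quark. There are at most $8^j$ walks of length $j\geq2$, each of norm at most $\eta^j$. Inserted in Eq.~\eqref{eq:Pi}, a collection of $n$ walks of total length $j$ gives a gauge-invariant function on a connected set of at most $j+9$ links, bounded by $C\eta^j$. By Eq.~\eqref{eq:O1}, all collections other than the shortest add up to ${\cal O}(\eta^{n+1})$. Applying Eq.~\eqref{eq:O2} to the shortest one, we arrive at
\begin{equation}
\Pi=y\,\big[\langle\varphi\rangle_{\YM}+{\cal O}(\eta)\big],\quad
\varphi\equiv\tr\big[\Lambda(U_{10})^\dagger Y(W_1)^\dagger R(U_{10})Y(W_0)\big].\label{eq:phi}
\end{equation}
For $R=\Lambda$ and $Y=1$, we simply have $\varphi=\dim\Lambda$. In general, $\langle\varphi\rangle_{\YM}\geq e^{-C}$, as shown in \ref{app:glue}. Hence $\Pi\geq e^{-C}y$ for $M$ large. Using Eq.~\eqref{eq:up2} for $\ell_\Lambda$ in Eq.~\eqref{eq:holder}, we conclude that
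\begin{equation}
\ell(\mu_\pm)\geq(e^{-C}y)^\beta.
\end{equation}
For $M$ large, this is at least twice the right-hand sides of Eqs.~\eqref{eq:dom0} and \eqref{eq:dom1}. Thus $c_0>0$ and, if $k\neq0$, $c_1>0$. Together with Eq.~\eqref{eq:upper}, we get
\begin{equation}
|T\ln c_0+kM|\leq C\,,\qquad|T\ln c_1+(N-k)M|\leq C\,,\label{eq:c01}
\end{equation}
the second bound again being for $k\neq0$.

\subsection{The meson--baryon line}

Let $k\neq0$, and define $\bar\mu\equiv(T/N)\ln(c_0/c_1)$ and $z\equiv e^{N\beta(\mu-\bar\mu)}$. By Eq.~\eqref{eq:c01}, $\bar\mu=(1-2k/N)M+{\cal O}(1)$. We split the series as
\begin{equation}
\frac{f}{c_0}=1+r_-+z\,(1+r_+)\,,\quad r_-\equiv\sum_{B\leq-1}\frac{c_B}{c_0}w^B,\quad r_+\equiv\sum_{B\geq2}\frac{c_B}{c_1}w^{B-1}.
\end{equation}
By Eqs.~\eqref{eq:upper} and \eqref{eq:c01}, there is a constant $a_1\geq a_0$ such that the $j$-th term of $r_\pm$ is bounded by $\rho^j$, with
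\begin{equation}
\rho(\mu)\equiv e^{-N\beta(M-a_1-|\re\mu|)}.
\end{equation}
We take $a\geq a_1+1$. For $|\re\mu|\leq M-a$, we then have $\rho\leq1/10$, and both $|r_\pm|$ and $|wr_\pm'|$ are at most $2\rho$.

It follows that $|r_-+zr_+|<|1+z|$ on any circle for which
\begin{equation}
\tanh\big(N\beta\,|\re\mu-\bar\mu|/2\big)>2\rho\,.\label{eq:rouche}
\end{equation}
For $M$ large, this holds on the circles $\re\mu=\pm(M-a)$, which lie on either side of $\bar\mu$. By Rouch\'e's theorem, $f$ winds zero times on the inner circle and once on the outer one. It therefore has exactly one zero in between, and the values of $\nu$ follow. The zero is at a real value of $w$ because the $c_B$ are real. This value is negative because $f>0$ for $w>0$, so the zero lies at $\mu_*+i\pi T/N$ with $\mu_*$ real. Since Eq.~\eqref{eq:rouche} must fail there,
\begin{equation}
N\beta\,|\mu_*-\bar\mu|\leq5\rho(\mu_*)\,,\label{eq:shift}
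\end{equation}
which proves Eq.~\eqref{eq:mustar} once $a$ is large enough.

For real $\mu$, we have $z>0$, and
\begin{equation}
\frac GN=\frac{z+wr_-'+z\,(r_++wr_+')}{1+z+r_-+zr_+}=\frac{z}{1+z}+{\cal O}(\rho)\,.
\end{equation}
The derivative of $1/(1+e^{-s})$ is at most $e^{-|s|}$. By Eq.~\eqref{eq:shift}, replacing $\bar\mu$ by $\mu_*$ in $z/(1+z)$ thus costs at most $C\rho(\mu_*)e^{-N\beta|\mu-\mu_*|}\leq C\rho(\mu)$. Enlarging $a$ to absorb the constants, and then choosing $M_0$, we obtain Eq.~\eqref{eq:main}.

If $k=0$, the same estimates give $f=c_0(1+r)$ with $|r|$ and $|wr'|$ at most $4\rho$, and the claims follow at once. Finally, $\ell$ is bounded in the strip uniformly in $L$. By Montel's theorem, any sequence $L\to\infty$ has a subsequence along which $\ell$ converges. The limit obeys Eqs.~\eqref{eq:upper} and \eqref{eq:c01}, which are all that we used in this subsection. This completes the proof.

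Let us compare with Ref.~\cite{MR1}. For $N=3$ and $k=1$, Eq.~\eqref{eq:main} shows that the functional form found there survives all corrections, up to exponentially small terms. The threshold moves away from $M/3$ by an amount that stays bounded as $M\to\infty$. The smooth interpolation between the plateaux required a certain coefficient to be positive, which was checked model by model in Ref.~\cite{MR1}. Its counterpart here is $c_0/c_1$, whose positivity we have derived. Moreover, the inflection line of the gain is now seen to approximate a sharply defined line $\mu_*(T)$, across which $\nu$ jumps from $0$ to $3$.

\section{Conclusions and outlook}

We have shown that the integer values of the net quark number gain are not tied to the one-loop approximation or to the limit $T\to0$. They reflect a winding number of the Polyakov loop, which exists for any quark masses as long as the loop is analytic in a strip of complex chemical potentials. For heavy quarks, we proved that this winding number changes exactly once in the range $|\mu|\leq M-a$ if $k\neq0$, and never if $k=0$. We also determined the gain at real $\mu$ up to exponentially small errors, for every representation of SU($N$).

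The limitations are the following. For light quarks, analyticity and the boundedness of $\Delta$ are assumed, and the heights of the plateaux are not determined. For heavy quarks, the result is unconditional only at strong coupling. The mass must be large in lattice units, and our constants are not controlled in the continuum limit. We have also not shown that $\mu_*$ converges as $T\to0$, nor treated $|\mu|>M-a$.

Part of the picture can be tested in physical QCD, because $\nu(0)$ involves only imaginary chemical potentials, where there is no sign problem. Meson-like screening of a quark probe means $\nu(0)=0$. By Eq.~\eqref{eq:RW}, this value can change with the temperature only if the loop vanishes or becomes singular on the imaginary axis, as it does above the Roberge--Weiss endpoint near $208$~MeV \cite{Bonati}. At real $\mu$, it would be interesting to know whether light quarks produce further zeros below the nuclear onset. The resulting plateaux at $6,9,\dots$ would indicate that the screened probe binds additional nucleons.

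\appendix

\section{Transfer matrix and proof of Eq.~\eqref{eq:holder}}\label{app:transfer}

We recall L\"uscher's construction \cite{Luscher} in a form suited to our insertions, for real $\mu$ and $\kappa<1/6$. Split $\psi=(\psi_+,\psi_-)$ according to the sign of $\gamma_0$, and introduce quark and antiquark variables
\begin{equation}
\xi=(\xi_q,\xi_p)=(\psi_+,\bar\psi_-)\,,\qquad\bar\xi=(\bar\xi_q,\bar\xi_p)=(\bar\psi_+,-\psi_-)\,.
\end{equation}
The temporal hops in $-\bar\psi D\psi$ read $\bar\xi(t+1)\,h\,(U\oplus U^*)\,\xi(t)$, with $U=U_{t+1,t}$ and $h=e^{-M+\mu}\oplus e^{-M-\mu}$. Their exponential is the coherent-state matrix element of $\Gamma(h(U\oplus U^*))$, where $\Gamma$ denotes second quantization.

Within a time slice, $D$ has the block form $\left(\begin{smallmatrix}m&v\\-v^\dagger&m\end{smallmatrix}\right)$, with $m$ Hermitian and $m\geq1-6\kappa>0$. Setting $\tilde m\equiv m\oplus m^{\rm t}$, the weight of the slice is $\exp(\bar\xi_qv\bar\xi_p+\xi_pv^\dagger\xi_q-\bar\xi\tilde m\xi)$. Integrating it against $|\xi\rangle\langle\bar\xi|$ gives the positive operator
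\begin{equation}
J_F=\det\tilde m\ \big(e^{\hat q^\dagger v\hat p^\dagger}\big)^\dagger\,\Gamma(\tilde m^{-1})\,e^{\hat q^\dagger v\hat p^\dagger},
\end{equation}
where $\hat q^\dagger$ and $\hat p^\dagger$ create quarks and antiquarks. An extra factor $\bar\xi$ in the integrand becomes a creation operator to the right of $J_F$, and an extra factor $\xi$ becomes an annihilation operator to its left.

Let $J$ be $J_F$ times the weight of the spatial plaquettes. Let $K$ be the operator on functions of the spatial links with kernel
\begin{equation}
K(U',U)=\prod_l\exp\Big[\frac{2}{g^2}\re\tr U_l'U_l^\dagger\Big],
\end{equation}
and set $E\equiv K\otimes\Gamma(h)$. Both $J$ and $E$ are positive and commute with gauge transformations. The temporal links of one layer act as a gauge transformation, so integrating over them projects onto gauge-invariant states. We denote by ${\cal H}_R$ the space of such states in the presence of the probe $R$, and by ${\cal H}_0$ the one without a probe. With $S\equiv J^{1/2}E^{1/2}$, we then have
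\begin{equation}
Z=\Tr_{{\cal H}_0}(S^\dagger S)^\beta,\qquad Z_R\equiv Z\,\ell_R\dim R=\Tr_{{\cal H}_R}(S^\dagger S)^\beta.
\end{equation}
In particular, $\ell_R>0$.

Let $I$ run over the sets of $k$ colors, with $e_I$ the corresponding basis of $\Lambda$. At $\mu_-$, define $A=\sum_I\hat p^\dagger_I\otimes e_I$, where $\hat p_I^\dagger$ creates antiquarks with colors $I$ at the site of the probe, all with the same spin and flavor. At $\mu_+$, define $A=\sum_I{\rm sgn}(I,I^c)\,\hat q^\dagger_{I^c}\otimes e_I$, with $I^c$ the complementary colors. In both cases, $A$ maps ${\cal H}_0$ to ${\cal H}_\Lambda$, has norm at most $\dim\Lambda$, and obeys $E^{1/2}A=y^{1/2}AE^{1/2}$. By Eq.~\eqref{eq:Y}, multiplication by $Y(W)$ maps ${\cal H}_\Lambda$ to ${\cal H}_R$. It is bounded and commutes with $J$.

By Wick's theorem, Eq.~\eqref{eq:Pi} is the expectation value of the insertion of $YA$ at time $0$ and of its adjoint at time $1$. Thus
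\begin{align}
Z\,\Pi&=\Tr_{{\cal H}_0}\big[(EJ)^{\beta-2}E\,A^\dagger Y^\dagger JEJ\,YA\big]\nonumber\\
&=y^{-1}\Tr_{{\cal H}_0}\big[(S^\dagger S)^{\beta-2}\,A^\dagger S^\dagger Y^\dagger\,(SS^\dagger)\,YSA\big]\geq0\,.
\end{align}
Here $SS^\dagger$ acts on ${\cal H}_R$, while the single factors $S$ and $S^\dagger$ act on ${\cal H}_\Lambda$. We now use H\"older's inequality for Schatten norms, $|\Tr\prod_jO_j|\leq\prod_j\|O_j\|_{p_j}$ for $\sum_j1/p_j=1$. We take $p=\beta/(\beta-2)$ for $(S^\dagger S)^{\beta-2}$, $p=\beta$ for $SS^\dagger$, $p=2\beta$ for $S$ and for $S^\dagger$, and $p=\infty$ for the other factors. This gives
\begin{equation}
y\,Z\,\Pi\leq\|A\|^2\,\|Y\|^2\,Z^{1-2/\beta}\,Z_\Lambda^{1/\beta}\,Z_R^{1/\beta},
\end{equation}
which is Eq.~\eqref{eq:holder}.

\section{Screening by gluons}\label{app:glue}

We first construct $Y$. The product of $R$ with the conjugate of $\Lambda$ has zero $N$-ality and therefore contains the zero weight. So there is a matrix $Y_0\neq0$ such that $R(\Omega)Y_0\Lambda(\Omega)^{-1}=Y_0$ for all diagonal $\Omega$. For any continuous function $\sigma$ on the group,
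\begin{equation}
Y(W)=\int d\Omega\ \sigma(\Omega^{-1}W\Omega)\,R(\Omega)\,Y_0\,\Lambda(\Omega)^{-1}
\end{equation}
obeys Eq.~\eqref{eq:Y}. Choose $\sigma\geq0$ sharply peaked at a diagonal matrix $W_*$ with distinct eigenvalues. For $W=W_*$, only nearly diagonal $\Omega$ contribute, so that $Y(W_*)\neq0$. This remains true if $\sigma$ is replaced by a sufficiently close polynomial in the matrix elements, and $Y$ is then a polynomial.

Next, we bound $\langle\varphi\rangle_{\YM}$ from below. Fix to $1$ the temporal links between times $0$ and $1$, and call $U$ and $U'$ the spatial links at these times. Then $\varphi(U',U)=\tr Y(W')^\dagger Y(W)$ is a positive-semidefinite kernel, and
\begin{equation}
\langle\varphi\rangle_{\YM}=\int dU\,dU'\ \Psi(U',U)\,K(U',U)\,\varphi(U',U)\,.
\end{equation}
The kernel $\Psi$ collects the rest of the lattice and the normalization. It is positive-semidefinite, being the kernel of $J(KJ)^{\beta-1}/Z$ in the pure gauge theory, projected on gauge-invariant states.

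Write $K=K_\square K'$, where $K_\square$ involves the four links of the plaquette. All character coefficients of $\exp[(2/g^2)\re\tr U]$ are strictly positive, so $K_\square$ acts as a strictly positive constant on each Peter--Weyl block. Because $Y$ is a polynomial, the kernel $\varphi^*$ is supported on finitely many blocks. Hence $K_\square-c\,\varphi^*$ is positive-semidefinite for some $c>0$ that depends only on $N$, $g$ and $Y$. By Schur's product theorem, the pointwise product $\Psi K'(K_\square-c\,\varphi^*)\varphi$ is also positive-semidefinite, and so its double integral is non-negative. This means that
\begin{equation}
\langle\varphi\rangle_{\YM}\geq c\,\big\langle|\varphi|^2/K_\square\big\rangle_{\YM}\geq c\,e^{-8N/g^2}\,\langle|\varphi|^2\rangle_{\YM}\,.
\end{equation}
The eight links of $W_0$ and $W_1$ belong to at most $48$ plaquettes. Given all other links, their distribution is thus at least $e^{-192N/g^2}$ times the Haar measure. The Haar average of $|\varphi|^2$ over them does not depend on $U_{10}$, by Eq.~\eqref{eq:Y}. It is strictly positive because $\varphi$ is continuous and not identically zero. We conclude that $\langle\varphi\rangle_{\YM}\geq e^{-C}$, independently of $L$ and $\beta$.

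\section{Stability at strong coupling}\label{app:strong}

We verify Eq.~\eqref{eq:stable} with $b=2$ and $\varepsilon=1/4$, for all $L,\beta\geq3$ and $g^2\geq48Ne^8$. No attempt is made to optimize this range. The argument is the standard strong-coupling cluster expansion \cite{OS}.

Absorb the plaquette action into $V$. Its norm is at most $12Ne^8/g^2\leq1/4$, so that now $\|V\|\leq1/2$ and the reference measure is the Haar measure. With $m_X\equiv\sup|e^{V_X}-1|\leq2\sup|V_X|$, we have, for each link $l$,
\begin{equation}
\sum_{X\ni l}m_X\,(2e)^{|X|}\leq1\,.\label{eq:small}
\end{equation}
Expand $e^V=\prod_X[1+(e^{V_X}-1)]$, and call a polymer any family of sets $X$ that is connected through shared links. The Haar integral factorizes over polymers with no link in common, and the activity of a polymer is bounded by $\prod_Xm_X$. The theorem of Koteck\'y and Preiss \cite{KP} implies that such a polymer sum is non-zero provided that, for each link $l$, the sum of $\prod_Xm_Xe^{|X|}$ over the polymers containing $l$ is at most $1$.

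Let $t_j$ be the maximum over $l$ of this sum, restricted to polymers with at most $j$ members, so that $t_0=0$. Removing from a polymer a member $X\ni l$ leaves smaller polymers that meet $X$ at distinct links. Therefore
\begin{equation}
t_j\leq\max_l\sum_{X\ni l}m_X\,e^{|X|}\,(1+t_{j-1})^{|X|}.
\end{equation}
By Eq.~\eqref{eq:small} and induction, $t_j\leq1$ for all $j$, which proves Eq.~\eqref{eq:stable}.

\end{document}
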